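# An explicit proof of the avoidance lemma for families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabber, Liu and Lorenzini proved that a quasi-projective scheme over an affine base has hypersurfaces which contain a given closed subscheme and cut given subschemes properly in every fiber. We give a short proof of this theorem. The equation of the hypersurface is written down by a recursion, and is checked by comparing orders of poles. The argument extends to any base with an ample invertible sheaf. We also recover the theorem on regular immersions which underlies their moving lemma.

**Keywords.** Avoidance lemma, Hypersurface, Quasi-section, Regular immersion.

**Mathematics Subject Classification.** 14A15, 14D06.

Let $X\to S$ be a morphism of schemes, and let $H_f$ denote the scheme of zeros of a global section $f$ of an invertible sheaf on $X$. Following [GLL], we say that $H_f$ is a *hypersurface* if it contains no positive-dimensional irreducible component of any fiber $X_s$. It is *locally principal* if its ideal sheaf is invertible. Over a field, hypersurfaces are provided by prime avoidance. Over a general base there are infinitely many components to avoid, and we show in this article that a single formula avoids all of them. We state the results first, and then describe the formula.

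**A. The Avoidance Lemma for Families.** Our main purpose is to reprove the following theorem of Gabber, Liu and Lorenzini ([GLL], Theorem 5.1).

**Theorem 2.2.** *Let $X$ be a quasi-projective scheme of finite presentation over an affine scheme $S$, with a relatively very ample sheaf $\mathcal O_X(1)$. Let $C$ be a closed subscheme and $F_1,\dots,F_m$ be subschemes of $X$, all of finite presentation over $S$. Let $A\subseteq X\setminus C$ be a finite set. Suppose that no positive-dimensional irreducible component of a fiber $X_s$ or $(F_i)_s$ lies in $C$. Then, for every sufficiently large $n$, some $f\in H^0(X,\mathcal O_X(n))$ has the following properties:*

1. *$H_f$ is a hypersurface, and $C$ is a closed subscheme of $H_f$;*
2. *no positive-dimensional irreducible component of a fiber $(F_i)_s$ lies in $H_f$;*
3. *$H_f$ does not meet $A$.*

*If $S$ is noetherian and $C$ contains no associated point of $X$, then $H_f$ can also be taken locally principal.*

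The original proof rests on Sections 1–4 of [GLL]. The unsuitable sections are shown to form a pro-constructible subset of an affine space over $S$. Its dimension is bounded by means of Hilbert polynomials, and points outside it are found in each fiber by means of uniform regularity estimates. A section avoiding it is then built by induction, with separate care for small residue fields. None of these steps is needed below.

We know of no other proof in this generality. Hypersurfaces which lower the fiber dimension are obtained by a norm construction in [CMPT], §3.2, when all finite algebras over the base ring have torsion Picard group. They are obtained by a sieve in [BE], over $\mathbb Z$ and $\mathbb F_q[t]$.

**B. Bases which are not affine.** The introduction of [GLL] asks whether the avoidance lemma, and the resulting existence of finite quasi-sections, persist over a noetherian base with an ample invertible sheaf. Theorem 3.1 shows that Theorem 2.2 holds over any quasi-compact and quasi-separated base, provided that $\mathcal O_X(1)$ is ample on $X$. Finite quasi-sections are deduced in 3.2.

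**C. Regular immersions.** Besides the avoidance lemma, the moving lemma of [GLL] requires hypersurfaces in which $C$ remains regularly immersed ([GLL], Theorem 3.4). We derive their existence in 4.3 from our construction and Serre's splitting theorem. We have nothing to add to the deduction of the moving lemma from these two results.

**D. Method of proof.** By Bézout's theorem, the components to be avoided are varieties $V$ of bounded degree. Given homogeneous polynomials $y$ and $\mu$ of the same degree, we repeatedly make a substitution of the form

$$f\longmapsto f^q+y^e\mu ,$$

with $e$ dictated by homogeneity. Where $y$ vanishes, this does not change the zero set of $f$. Where $y$ does not vanish, it reads $t\mapsto t^q+\mu/y$. The poles of $\mu/y$ on $V$ have bounded order, so for large $q$ they cannot cancel a pole of $t^q$. Thus $t$ stays nonconstant once it has become nonconstant, and it does become nonconstant as $\mu$ runs through the monomials. A nonconstant function is nonzero.

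The use of rapidly growing exponents goes back to Nagata's proof of Noether normalization ([Nag], §14). The work closest to ours is that of Dvir, Kollár and Lovett ([DKL], Theorem 2.1). They compare pole orders to show that certain explicit equations cut affine varieties of bounded degree properly, and Lemma 1.1 is an instance of this idea. As they note, their equations are very degenerate at infinity. What we add is the homogeneous recursion, which treats one affine chart after another without spoiling the earlier ones, and which preserves the conditions along $C$ and $A$.

Sections 1 and 2 contain the complete proof of Theorem 2.2. Sections 3 and 4 are complements, independent of each other. No result of [GLL] is used.

## 1. A recursion for homogeneous polynomials

A *form* is a homogeneous polynomial in $x_0,\dots,x_N$. The letter $k$ always denotes an algebraically closed field. A *variety* is an integral, locally closed subscheme $V$ of $\mathbb P^N_k$, and its *degree* is that of its closure. A form *vanishes on $V$* if its restriction to $V$ is zero. We fix an integer $D\ge1$.

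**Lemma 1.1.** *Let $V$ be a variety of degree at most $D$. Let $y$ and $\mu$ be forms of degree $d\ge1$, with $y$ not vanishing on $V$. Let $t\in k(V)$, and let $q>dD$ be an integer. If $t$ or $\mu/y$ is nonconstant on $V$, then so is $t^q+\mu/y$.*

*Proof.* This is clear when $t$ is constant. Otherwise, $t$ has a pole along some prime divisor $E$ of the normalization $W$ of the closure of $V$, because $W$ is normal and projective. Measure degrees on $W$ with the pull-back of $\mathcal O(1)$, which is ample. The divisor of $y$ on $W$ is effective of degree $d\deg V\le dD$, and every prime divisor has degree at least $1$. So $E$ occurs in the divisor of $y$ with multiplicity at most $dD$. Therefore

$$\operatorname{ord}_E(\mu/y)\ \ge\ -dD\ >\ -q\ \ge\ \operatorname{ord}_E(t^q),$$

and $t^q+\mu/y$ has a pole along $E$. ∎

**1.2.** Let $R$ be any ring, and let $f_0,y_1,\dots,y_r$ be forms of degree $d\ge1$ over $R$. Fix $q>dD$. List all pairs $(y_i,\mu)$, where $\mu$ is a monomial of degree $d$, as

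$$(u_1,\mu_1),\ \dots,\ (u_L,\mu_L).$$

The pairs involving $y_1$ come first, then those involving $y_2$, and so on. We call these groups *blocks*. Define

$$f_j:=f_{j-1}^{\,q}+u_j^{\,q^j-1}\mu_j\qquad(1\le j\le L).$$

Then $f_j$ is a form of degree $dq^j$.

**Proposition 1.3.** *Keep the notation of 1.2.*

(a) *We have $f_L\equiv f_0^{\,q^L}$ modulo $(y_1,\dots,y_r)$.*

(b) *Let $R\to k$ be a homomorphism, and let $V\subseteq\mathbb P^N_k$ be a variety of positive dimension and of degree at most $D$. Suppose that the $y_i$ do not all vanish on $V$, and let $y$ be the last one which does not. Then $f_L/y^{q^L}$ is nonconstant on $V$. In particular, $f_L$ does not vanish on $V$.*

*Proof.* Part (a) holds because $q^j-1\ge1$ for $j\ge1$. For (b), set $t_j:=f_j/y^{q^j}\in k(V)$. When $j$ lies in the block of $y$, the recursion reads

$$t_j=t_{j-1}^{\,q}+\mu_j/y .$$

The functions $\mu_j/y$ in this block generate $k(V)$ over $k$, so one of them is nonconstant. By Lemma 1.1, $t_j$ is nonconstant from that index to the end of the block. In the later blocks $u_j$ vanishes on $V$, so that $t_j=t_{j-1}^{\,q}$. Hence $t_L$ is nonconstant. ∎

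**Example 1.4.** Take $R=\mathbb Z$, $f_0=0$ and $q=D+1$, and let the $y_i$ be $x_0,\dots,x_N$. We obtain a form over $\mathbb Z$, of degree $(D+1)^{(N+1)^2}$, which vanishes on no positive-dimensional variety of degree at most $D$, in any characteristic.

The bound on degrees that we need is a standard consequence of Bézout's theorem.

**Lemma 1.5.** *Let $F$ be a subscheme of $\mathbb P^N_S$, with $S$ noetherian. As $\operatorname{Spec}k\to S$ varies, the sum of the degrees of the reduced irreducible components of $F_k$ is bounded.*

*Proof.* We may assume that $S$ is affine. Then $F$ is open in a closed set $V_+(g_1,\dots,g_e)$, where the $g_i$ are forms of positive degree. By Bézout's theorem, intersecting a closed subset of $\mathbb P^N_k$ with $V_+(g_i)$ multiplies the sum of the degrees of its components by at most $\deg g_i$. So $\prod_i\deg g_i$ is a bound. ∎

## 2. Avoidance lemma for families

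We first avoid all varieties of bounded degree, whether or not they are components of fibers.

**Theorem 2.1.** *Let $R$ be a noetherian ring, $X$ a subscheme of $\mathbb P^N_R$, $C$ a closed subscheme of $X$, and $A\subseteq X\setminus C$ a finite set. Let $D\ge1$. For every sufficiently large $n$, there is a form $f$ of degree $n$ over $R$ such that:*

(a) *$f$ restricts to zero on the scheme $C$;*

(b) *$f$ vanishes at no point of $A$;*

(c) *for every $R\to k$, the form $f$ vanishes on no variety $V\subseteq X_k$ which has positive dimension, has degree at most $D$, and is not contained in $C_k$.*

*Proof.* Let $U:=X\setminus C$. Each point of $A$ specializes to a closed point of $U$, and a form which is nonzero at the latter is nonzero at the former. We may therefore assume that the points of $A$ are closed in $U$.

Let $I$ be the ideal generated by the forms which restrict to zero on $C$. Let $J\subseteq I$ be generated by those which also vanish at every point of $A$. A form vanishing at all points of $C$ has a power in $I$. Hence $V_+(J)$ is the closure of $C\cup A$, and $U\cap V_+(J)=A$.

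For every large $d$, we choose the input of the recursion as follows.

- Multiply finitely many homogeneous generators of $J$ by all monomials of the complementary degrees. This gives $y_1,\dots,y_r\in J$ of degree $d$, whose common zero set in $U$ is $A$.
- A point $a\in A$ is not in the closure of $C\cup(A\setminus\{a\})$. So some form $h_a\in I$ vanishes on $A\setminus\{a\}$ but not at $a$. Multiplying it by a power of a coordinate which is nonzero at $a$, we can give it degree $d$. Then $f_0:=\sum_{a\in A}h_a$ lies in $I$ and vanishes at no point of $A$.

Choose $q>dD$, and let $f:=f_L$ be given by 1.2. Properties (a) and (b) follow from 1.3(a).

Let $V$ be as in (c). Then $V\cap U_k$ is infinite. On the other hand, $A$ has finite preimage in $U_k$, because each point of $A$ is closed in its fiber over $\operatorname{Spec}R$, and so has finite residue extension. Thus the $y_i$ do not all vanish on $V$, and (c) follows from 1.3(b).

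We have found a solution of degree $n_1=dq^L$. Repeating the construction with $d$ and $q$ prime to $n_1$ gives a solution of degree $n_2$ prime to $n_1$. A product of solutions is a solution, and every $n\ge n_1n_2$ is a sum of nonnegative multiples of $n_1$ and $n_2$. ∎

**Theorem 2.2.** *Let $X$ be a quasi-projective scheme of finite presentation over an affine scheme $S$, with a relatively very ample sheaf $\mathcal O_X(1)$. Let $C$ be a closed subscheme and $F_1,\dots,F_m$ be subschemes of $X$, all of finite presentation over $S$. Let $A\subseteq X\setminus C$ be a finite set. Suppose that no positive-dimensional irreducible component of a fiber $X_s$ or $(F_i)_s$ lies in $C$. Then, for every sufficiently large $n$, some $f\in H^0(X,\mathcal O_X(n))$ has the following properties:*

1. *$H_f$ is a hypersurface, and $C$ is a closed subscheme of $H_f$;*
2. *no positive-dimensional irreducible component of a fiber $(F_i)_s$ lies in $H_f$;*
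3. *$H_f$ does not meet $A$.*

*If $S$ is noetherian and $C$ contains no associated point of $X$, then $H_f$ can also be taken locally principal.*

*Proof.* Write $S=\operatorname{Spec}R$, and set $F_0:=X$. Embed $X$ as a subscheme of some $\mathbb P^N_R$ so that $\mathcal O(1)$ restricts to $\mathcal O_X(1)$ ([EGA], II.4.4). Being finitely presented, $X$, $C$ and the $F_i$ come by base change from subschemes $X'$, $C'$ and $F_i'$ of $\mathbb P^N_{R'}$, for some finitely generated subring $R'\subseteq R$. We can arrange that $C'$ is closed in $X'$ and that $F'_i\subseteq X'$ ([EGA], IV.8.6.3). The image $A'$ of $A$ in $X'$ is disjoint from $C'$.

Let $D$ be a bound given by Lemma 1.5 for all of $F'_0,\dots,F'_m$. Apply Theorem 2.1 to $X'$, $C'$, $A'$ and $D$, and pull the resulting form $f$ back to $X$. Then $C$ is a closed subscheme of $H_f$, and $H_f\cap A=\emptyset$.

Let $\Gamma$ be a positive-dimensional irreducible component of $(F_i)_s$, with $0\le i\le m$. Let $k$ be an algebraic closure of $k(s)$, and let $V$ be a reduced irreducible component of $\Gamma_k$. Then $V$ is a positive-dimensional component of $(F'_i)_k$, so it has degree at most $D$. It maps onto $\Gamma$, so it is not contained in $C'_k$. By 2.1(c), $f$ does not vanish on $V$, and hence $\Gamma\not\subseteq H_f$. This proves (1)–(3).

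For the last assertion, add the finitely many associated points of $X$ to $A$. The local equations of $H_f$ are then nonzerodivisors. ∎

**Remark 2.3.** If the hypothesis on the components is dropped, the same proof gives an $H_f$ which contains only those positive-dimensional components of the $X_s$ and $(F_i)_s$ that already lie in $C$. This covers the variant of the theorem stated in [GLL], 3.3.

## 3. Bases which are not affine

The recursion involves no choice of coefficients in the base ring, so we can run it over $\mathbb Z$.

**Theorem 3.1.** *Theorem 2.2 remains true when $S$ is any quasi-compact and quasi-separated scheme, $X\to S$ is of finite presentation, and $\mathcal O_X(1)$ is an ample invertible sheaf on $X$.*

*Proof.* Set $F_0:=X$. The scheme $S$ is a filtered limit, with affine transition maps, of schemes of finite type over $\mathbb Z$. Finitely presented data and ampleness descend to a finite stage of this limit ([TT], Appendix C, and [EGA], IV.8). So $X$, $C$, $F_i$ and $\mathcal O_X(1)$ come from $X'$, $C'$, $F'_i$ and $\mathcal L$, where $X'$ is of finite type over a scheme $S'$ of finite type over $\mathbb Z$, and $\mathcal L$ is ample on $X'$.

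For every large $e$, there is an immersion $X'\to\mathbb P^N_{\mathbb Z}$, for some $N$, under which $\mathcal O(1)$ pulls back to $\mathcal L^{\otimes e}$ ([EGA], II.4.5.10). The induced map $X'\to\mathbb P^N_{S'}$ is also an immersion. By Lemma 1.5, the components of the geometric fibers of the $F'_i\to S'$ are thus subvarieties of bounded degree of the geometric fibers of $X'\to\operatorname{Spec}\mathbb Z$.

Apply Theorem 2.1 with $R=\mathbb Z$. As in the proof of 2.2, we obtain a section of $\mathcal O_X(en)$ satisfying (1)–(3) for every large $n$. Using two consecutive values of $e$, we find solutions in two coprime degrees, and their products give all large degrees. The last assertion follows as before. ∎

Relative very ampleness would not suffice here. When $X=S=\mathbb P^1_k$, the sheaf $\mathcal O(-1)$ is very ample relative to $S$, but its positive powers have no nonzero sections.

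**Corollary 3.2.** *Let $S$ be a scheme with an ample invertible sheaf. Let $X\to S$ be projective and finitely presented, with all fibers of dimension $d\ge0$. Let $C\subseteq X$ be a closed subscheme, finite and finitely presented over $S$. Then $C$ is contained in a closed subscheme $T\subseteq X$ which is finite, finitely presented and surjective over $S$. If $X\to S$ is flat, with Cohen–Macaulay fibers of pure dimension $d$, then $T$ can be taken flat over $S$.*

*Proof.* If $d=0$, take $T=X$. Suppose that $d\ge1$. The scheme $X$ has an ample invertible sheaf ([EGA], II.4.6.13), so Theorem 3.1 gives a hypersurface $H_f\supseteq C$. By ampleness, $H_f$ meets every positive-dimensional component of every fiber. Its fibers therefore have dimension $d-1$.

Under the additional hypotheses, a local equation of $H_f$ is a nonzerodivisor on each fiber. Hence $H_f$ is flat over $S$ ([EGA], IV.11.3.8), with Cohen–Macaulay fibers of pure dimension $d-1$. We conclude by induction on $d$. ∎

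## 4. Regular immersions

In this section $S=\operatorname{Spec}R$ is noetherian of finite dimension. To keep $C$ regularly immersed, we must prescribe $f$ on the first infinitesimal neighborhood of $C$. For this we borrow from [GLL] the idea of avoiding a constructible set of bad coefficients. Our construction makes this set finite in each fiber, so only the following easy case of [GLL], 2.1, is needed.

**Lemma 4.1.** *Let $T$ be a constructible subset of $\mathbb A^{D\ell}_S$ with at most $D$ points in each fiber over $S$. If the closure $Z$ of its image in $S$ has dimension less than $\ell$, then some section of $\mathbb A^{D\ell}_S\to S$ avoids $T$.*

*Proof.* We use induction on $\ell$. There is nothing to prove when $T$ is empty, and this includes the case $\ell=0$. Otherwise, let $\mathfrak p_1,\dots,\mathfrak p_r$ be the generic points of $Z$. Choose $b_i\in R\setminus\mathfrak p_i$ lying in all the other $\mathfrak p_j$.

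The vectors $b_i\varepsilon$, with $\varepsilon\in\{0,1\}^D$, give $2^D>D$ distinct points of $\mathbb A^D_{k(\mathfrak p_i)}$. So one of them, say $b_i\varepsilon_i$, is not the projection of a point of $T_{\mathfrak p_i}$ to the first $D$ coordinates. Set these coordinates equal to $\sum_i b_i\varepsilon_i$.

This cuts out of $T$ a constructible subset of $\mathbb A^{D(\ell-1)}_S$. Its image in $Z$ is constructible and contains no $\mathfrak p_i$. The closure of this image thus has dimension less than $\ell-1$, and the induction hypothesis applies. ∎

**Proposition 4.2.** *Let $X$ be a subscheme of $\mathbb P^N_S$, with a closed subscheme $Y$ and subschemes $F_1,\dots,F_m$. Suppose that $Y$ contains no positive-dimensional component of any $(F_i)_s$. For every large $n$ and every form $g$ of degree $n$, there is a form $f$ of degree $n$ such that $f|_Y=g|_Y$ and $H_f$ contains none of these components.*

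*Proof.* The points of $F_i$ which are isolated in their fiber form an open set ([EGA], IV.13.1.4). We remove them, and let $F$ be the disjoint union of the resulting $F_i$. By Lemma 1.5, some $D\ge1$ bounds both the number and the degrees of the components of every geometric fiber $F_k$. Set $K:=D(\dim S+1)$.

Apply Proposition 1.3 with $r=1$ and $f_0=0$, taking for $y_1$ the form of Example 1.4. We get forms $v:=f_L$ and $w:=y_1^{q^L}$ of equal degree, with $v/w$ nonconstant on every component of every $F_k$. For large $n$, Theorem 2.1 gives a form $h$ of degree $n-K\deg v$ which restricts to zero on $Y$ and vanishes on none of these components. The forms

$$h_j:=h\,v^jw^{K-j}\qquad(1\le j\le K)$$

have degree $n$ and restrict to zero on $Y$. They are linearly independent over $k$ on each component of $F_k$.

Let $T$ be the set of $\alpha\in\mathbb A^K_S$ such that $g+\sum_j\alpha_jh_j$ vanishes on some component of $F_{k(\alpha)}$. Equivalently, the nonvanishing locus of this form is not dense in $F_{k(\alpha)}$. For a morphism of finite type between noetherian schemes, the fibers in which a given open set is dense are indexed by a constructible set ([EGA], IV.9.5.3). So $T$ is constructible.

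By linear independence, each component of $F_k$ accounts for at most one $k$-point of $T_k$. The constructible set $T_k$ therefore has at most $D$ points, and so does each $T_s$. Lemma 4.1 gives $\alpha\in R^K$ avoiding $T$, and we take $f:=g+\sum_j\alpha_jh_j$. ∎

Our last theorem is the main assertion of [GLL], 3.4. The hypothesis made there on the codimension of $C_s$ in $X_s$ is not needed.

**Theorem 4.3.** *Keep the notation of Theorem 2.2, with $S$ noetherian of finite dimension. Suppose that $C$ is finite over $S$, and is regularly immersed in $X$ of pure codimension $d>\dim S$. Then, for every large $n$, one can choose $f$ satisfying (1)–(3) so that $H_f$ is locally principal and $C$ is regularly immersed in $H_f$, of pure codimension $d-1$.*

*Proof.* Embed $X$ in $\mathbb P^N_S$ as in 2.2. Let $\mathcal J$ be the ideal sheaf of $C$ in $X$, and let $C_2$ be defined by $\mathcal J^2$. Then $C_2$ is finite over $S$, and hence closed in $\mathbb P^N_S$. By Serre vanishing, for large $n$ every section of $\mathcal O_{C_2}(n)$ is the restriction of a form.

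Serre's splitting theorem ([Ser], Théorème 1) states that a finitely generated projective module over a noetherian ring has a free direct summand of rank one if its rank exceeds the dimension of the ring. It applies to $(\mathcal J/\mathcal J^2)(n)$, which is locally free of rank $d>\dim C$ on the affine scheme $C$. This sheaf thus has a nowhere vanishing section. We lift it to a form $g$ of degree $n$.

The local rings of $X$ along $C$ have depth at least $d>0$, so we may add the associated points of $X$ to $A$. As in the proof of 2.1, we may then assume that the points of $A$ are closed in $X\setminus C$. For large $n$, that proof gives forms $h_a$ of degree $n$ which restrict to zero on $C_2$, and vanish on $A\setminus\{a\}$ but not at $a$. Add to $g$ those $h_a$ for which $g(a)=0$. Now $g$ vanishes at no point of $A$, and $g|_{C_2}$ is unchanged.

Let $Y$ be the scheme-theoretic union of $C_2$ and the reduced closure of $A$ in $X$. Its underlying set is $C\cup A$, so its fibers are finite. Apply Proposition 4.2 to $Y$, to $g$, and to the subschemes $X,F_1,\dots,F_m$. The resulting $f$ satisfies (1)–(3), and $H_f$ is locally principal.

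At any $x\in C$, a local equation of $H_f$ lies in $\mathcal J_x\setminus\mathfrak m_x\mathcal J_x$. It is therefore the first member of a minimal system of generators of $\mathcal J_x$. Since $C\to X$ is a regular immersion, such a system is a regular sequence of length $d$. The remaining $d-1$ members form a regular sequence defining $C$ in $H_f$ at $x$. ∎
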